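\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
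\newcommand{\mZ}{\mathcal Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pth}{\partial_\theta}
\newcommand{\n}{\mathbf n}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dv}{div}

\title{Swirling water waves in a vessel of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study the three-dimensional free boundary Euler equations for an irrotational liquid
with surface tension that partially fills a vessel of revolution.
We prove the existence of swirling waves, that is, non-axisymmetric surfaces of permanent shape
that run around the axis of the vessel.
They bifurcate from every strictly stable axisymmetric rest state,
at the angular velocity of every non-axisymmetric linear sloshing mode,
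for every contact angle in $(0,\pi)$ and with no nonresonance condition.
In an upright circular cylinder every bifurcating continuum is unbounded,
so that closed loops do not occur.
Such waves have long been studied by experiments and formal expansions;
as far as we know, this is the first proof that they exist.

\tableofcontents

\section{Introduction and main results}

We consider an ideal liquid that partially fills a fixed vessel of revolution
and moves under gravity and surface tension.
We are interested in the swirling, or rotary, wave,
which one sees in a glass that has just been shaken
and which already appears in the experiments of Prandtl \cite{Prandtl}.

The vessel is an open set $\mV\subset\R^3$, invariant under the rotations $R_\theta$ about the $x_3$-axis.
At time $t$ the liquid, of unit density, fills a bounded domain $\Om_t\subset\mV$.
Its boundary consists of the free surface $\Sigma_t$ and the wetted wall $W_t\subset\pa\mV$,
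which meet along the contact line. The velocity is $\nabla\Phi$, and
\begin{alignat}{2}
\Delta\Phi&=0 &\quad&\text{in }\Om_t, \label{eq:lap}\\
\pa_\nu\Phi&=0 &&\text{on }W_t, \label{eq:wall}\\
\pa_\nu\Phi&=V_t &&\text{on }\Sigma_t, \label{eq:kin}\\
\pa_t\Phi+\tfrac12|\nabla\Phi|^2+gx_3+\sigma H&=0 &&\text{on }\Sigma_t, \label{eq:dyn}\\
\angle(\Sigma_t,W_t)&=\gamma &&\text{on }\pa\Sigma_t. \label{eq:young}
\end{alignat}
Here $\nu$ is the outer unit normal, $V_t$ is the normal velocity of $\Sigma_t$,
$H=\dv_{\Sigma_t}\nu$ is its mean curvature, $g\ge0$ is gravity,
and $\sigma>0$ is the coefficient of surface tension.
Equation \eqref{eq:young} is Young's law: the contact line slides freely,
and the contact angle, measured in the liquid, is a given number $\gamma\in(0,\pi)$.
The potential energy of the liquid is
\begin{equation}\label{eq:energy}
E=\sigma|\Sigma_t|-\sigma\cos\gamma\,|W_t|+g\int_{\Om_t}x_3\,dx .
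\end{equation}
A \emph{rest state} is a domain that satisfies \eqref{eq:young}
and on whose free surface $\sigma H+gx_3$ is constant.

A \emph{swirling wave} is a solution with $\Om_t=R_{\om t}\Om$,
where $\om>0$ and $\Om$ is not axisymmetric.
Let $K(x)=(-x_2,x_1,0)$, and let $\chi$ be the Stokes--Joukowski potential of $\Om$, defined by
\begin{equation}\label{eq:chi}
\Delta\chi=0\ \text{ in }\Om,\qquad \pa_\nu\chi=K\cdot\nu\ \text{ on }\pa\Om .
\end{equation}
The velocity of a swirling wave at time zero is $\om\nabla\chi$,
and the problem reduces to \eqref{eq:young} together with
\begin{equation}\label{eq:reduced}
\sigma H+gx_3-\om^2\big(K\cdot\nabla\chi-\tfrac12|\nabla\chi|^2\big)=\text{constant on the free surface}.
\end{equation}

For a circular cylinder of radius $a$ filled to depth $h_0$, with $\gamma=\pi/2$,
the linearization of \eqref{eq:reduced} has the classical solutions
$\mathrm J_m(\kappa r)\cos m\theta$, where $\mathrm J_m$ is the Bessel function, $m\geq1$, $\kappa>0$, and
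\begin{equation}\label{eq:speeds}
\mathrm J_m'(\kappa a)=0,\qquad
\om^2=\frac{(g\kappa+\sigma\kappa^3)\tanh(\kappa h_0)}{m^2}.
\end{equation}
The nonlinear theory of swirling is built on expansions around these modes.
To our knowledge it has remained open, even in this simplest case,
whether the full equations have any swirling wave.
We answer this question for all $\sigma>0$.

There are two obstacles. The first is the contact line.
A curved wall cannot be removed by reflection, so the fluid domain has an edge,
where the potential has limited regularity.
However, the opening of the edge is less than $\pi$, and \eqref{eq:chi} is a Neumann problem on both faces.
This makes $\nabla\chi$ H\"older continuous as soon as the free surface is of class $C^{1,\alpha}$
(Proposition \ref{prop:b}).
Hence the inertial term in \eqref{eq:reduced} is a compact perturbation of the curvature term.

The second obstacle is the spectrum.
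For a curved meniscus or a general vessel there is no formula like \eqref{eq:speeds},
and we have no control on the multiplicities.
Besides, the usual continuation theorems allow a branch to return to the rest state.
We deal with both points at once, by using the rotation invariance in a degree computation
in which all linear modes are counted with the same sign (Proposition \ref{prop:degree}).

Our main result is Theorem \ref{thm:main}.
It says that a continuum of swirling waves issues from every strictly stable axisymmetric rest state,
at every angular velocity predicted by the linear theory,
and that this continuum either is unbounded or reaches a different rest state.
In an upright cylinder the second case is impossible.
There the free surfaces are graphs $x_3=h(x_1,x_2)$, and Theorem \ref{thm:cyl} shows that
\begin{equation}\label{eq:blowup}
\om+\max|\nabla h|+\max|H|+\frac1{\min h}
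\end{equation}
is unbounded on each continuum.
All these waves are time-periodic solutions of \eqref{eq:lap}--\eqref{eq:young},
with velocity continuous up to the contact line.

In summary, the paper contains:
\begin{itemize}
\item Proposition \ref{prop:b} (regularity of the velocity at the contact line, and smooth dependence on the surface);
\item Theorem \ref{thm:main} (global bifurcation of swirling waves in a general vessel);
\item Proposition \ref{prop:curve} (a unique smooth branch near a nonresonant mode);
\item Theorem \ref{thm:cyl} (unbounded continua in circular and annular cylinders);
\item Corollary \ref{cor:drop} (swirling waves on a sessile drop).
\end{itemize}

\medskip
\emph{Related literature}.
Weakly nonlinear theories of free and forced swirling are due to Hutton \cite{Hutton} and Miles \cite{Miles};
for later developments see \cite{FLT,BGG}.
The linear modes of a sessile drop are computed in \cite{BS}.
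The rigorous theory of steady three-dimensional water waves, surveyed in \cite{Survey},
concerns horizontally unbounded surfaces, and covers straight vertical walls with $\gamma=\pi/2$ by reflection.
Small doubly periodic waves were constructed in \cite{RS,CN} with surface tension and in \cite{IP} without it.
For resonant cases see also \cite{BBM}, and for global branches \cite{HTW}.
The results closest to ours concern rotating waves on free capillary drops, which have no wall and no edge.
Moon and Wu \cite{MW} obtained global curves in two dimensions.
Baldi, Julin and La Manna \cite{BJL} obtained small waves near the ball in three dimensions,
using symmetries and an arithmetic argument to isolate a simple eigenvalue,
and multiple eigenvalues were treated in \cite{BLL}.
For the initial value problem with a contact line see \cite{MingWang} in the inviscid planar case,
and \cite{GTY} in the viscous case.

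Several of our tools have well-known antecedents.
Edge regularity in domains with smooth faces is classical \cite{MR};
we prove the version we need by Campanato's method.
The artificial parameter $\mu$ of Section \ref{sec:eq} is the device that turns
the Lyapunov center theorem into a Hopf bifurcation \cite{AY}.
The fact that a circle action can exclude the second alternative of Rabinowitz \cite{Rab}
comes from the Fuller index \cite{CMP} and from the equivariant degrees of Dancer \cite{Dancer} and Rybicki \cite{Rybicki}.
We give a direct proof, which adds one scalar equation in the manner of Ize's complementing functions \cite{IV}
and uses only the Leray--Schauder degree.

\section{Notations and parametrization of the free surface}

\subsection{Notations and rest states}

We write $\pth=K\cdot\nabla$.
The circle acts on functions by $f\mapsto f\circ R_\theta$, and trivially on real parameters;
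the words \emph{invariant} and \emph{equivariant} refer to this action.
A continuous map is \emph{compact} if it sends bounded sets to relatively compact sets.
A \emph{compact field} is the sum of the identity and a compact map.

We fix an axisymmetric rest state $\Om_0\subset\mV$, which is a bounded connected Lipschitz domain.
We assume that its free surface $\Sigma=\overline{\pa\Om_0\cap\mV}$ is a smooth compact surface
with boundary $\pa\Sigma=\Sigma\cap\pa\mV$, and that $\mV$ is smooth near $\pa\Sigma$.
Let $\lm_0$ be the value of $\sigma H+gx_3$ on $\Sigma$, and $\n$ the outer conormal of $\Sigma$.
For functions and vector fields on $\Sigma$, the symbols $\nabla$ and $\dv$ denote the intrinsic operators.

We also fix a smooth diffeomorphism $X$ of $\Sigma\times\R$ onto a relatively open subset of $\overline\mV$ such that
\begin{equation}\label{eq:X}
\begin{gathered}
X(y,0)=y,\qquad X(R_\theta y,s)=R_\theta X(y,s),\\
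X(y,s)\in\pa\mV\iff y\in\pa\Sigma,\qquad X(y,s)\in\overline\Om_0\iff s\le0 .
\end{gathered}
\end{equation}
Such a map exists because $0<\gamma<\pi$.
Indeed, take the short-time flow of an axisymmetric vector field that is tangent to the wall
and points out of the liquid along $\Sigma$, and reparametrize the time interval by $\R$.
For the cylinder we will make a global choice.

Given $\eta\in C^1(\Sigma)$, let $\Sigma_\eta=\{X(y,\eta(y)):y\in\Sigma\}$,
and let $\Om_\eta$ be the domain obtained from $\Om_0$ by replacing the region $\{s<0\}$ with $\{s<\eta(y)\}$.
Finally we fix an integer $k\ge1$, and we restrict all function spaces on $\Sigma$ and $\pa\Sigma$
to functions that are unchanged by $R_{2\pi/k}$. The choice $k=1$ imposes no symmetry.

\subsection{Curvature, contact angle and stability}

Let $J(y,s)>0$ be the Jacobian of $X$, let $J^0=J(\cdot,0)$,
and let $j(y,s)>0$ be the Jacobian of the restriction of $X$ to $\pa\Sigma\times\R$.
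The area of $\Sigma_\eta$ is $\int_\Sigma F(y,\eta,\nabla\eta)$, where
\[
F(y,s,\xi)=J(y,s)\,|ds-\xi|_X
\]
and $|\cdot|_X$ is the norm of covectors in the metric pulled back by $X$.
As a function of $\xi$, this is a Euclidean norm restricted to an affine plane that misses the origin.
Thus $F$ is smooth and $F_{\xi\xi}$ is positive definite.
Unless stated otherwise, $X$, $J$, $j$, $F$ and their derivatives are evaluated at $(y,\eta(y),\nabla\eta(y))$.
Recall that $W^{2,4}(\Sigma)\subset C^{1,1/2}(\Sigma)$,
so that $W^{2,4}(\Sigma)$ is compactly embedded in $C^{1,1/4}(\Sigma)$.

\begin{lemma}\label{lem:geom}
Let $\eta\in W^{2,4}(\Sigma)$. The mean curvature $H(\eta)$ and the contact angle $\gamma(\eta)$ of $\Sigma_\eta$,
regarded as functions on $\Sigma$ and $\pa\Sigma$, satisfy
\begin{equation}\label{eq:H}
JH(\eta)=-\dv F_\xi+F_s,\qquad j\cos\gamma(\eta)=F_\xi\cdot\n .
\end{equation}
Moreover, for every $\eta\in C^1(\Sigma)$,
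\begin{equation}\label{eq:Knu}
K\cdot\nu\,dS=-J\,\pth\eta\,dy\quad\text{on }\Sigma_\eta .
\end{equation}
\end{lemma}

\begin{proof}
The flux element of a vector field $Z$ through $\Sigma_\eta$ is $J\,(ds-d\eta)(X^*Z)\,dy$.
By \eqref{eq:X} we have $X^*K=\pth$, and \eqref{eq:Knu} follows.
By density it suffices to prove \eqref{eq:H} for smooth $\eta$.
The variation $\eta+\e\ph$ moves the surface with velocity $Z=\ph\,\pa_sX$.
The first variation of its area is
$\int_{\Sigma_\eta}HZ\cdot\nu+\int_{\pa\Sigma_\eta}Z\cdot\mathbf m$, where $\mathbf m$ is its outer conormal.
Along the contact line $Z$ is tangent to the wall, so $Z\cdot\mathbf m=\cos\gamma(\eta)\,Z\cdot\mathbf m_W$,
where $\mathbf m_W$ is the outer conormal of the wetted wall.
Hence the first variation is $\int_\Sigma JH(\eta)\ph+\int_{\pa\Sigma}j\cos\gamma(\eta)\,\ph$.
It is also $\int_\Sigma(F_\xi\cdot\nabla\ph+F_s\ph)$, and we integrate by parts.
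\end{proof}

Let $E(\eta)$ be the energy \eqref{eq:energy} of $\Om_\eta$.
Then $\eta=0$ is a critical point of $E(\eta)-\lm_0|\Om_\eta|$.
We denote by $Q$ the second variation of this functional at $0$.
It is an invariant symmetric form on $H^1(\Sigma)$,
with principal part $\sigma\int_\Sigma F_{\xi\xi}\nabla\ph\cdot\nabla\psi$.
From now on we assume that $\Om_0$ is \emph{strictly stable}:
\begin{equation}\label{eq:stable}
Q(\ph,\ph)>0\quad\text{for all }\ph\in H^1(\Sigma)\setminus\{0\}\text{ with }\int_\Sigma J^0\ph=0 .
\end{equation}
This is the usual condition on the normal displacement $J^0\ph$.
By our convention, it only concerns displacements with $k$-fold symmetry.

\section{The Neumann problem near the contact line}

In this section we study the solution of \eqref{eq:chi} when the free surface is only of class $C^{1,1/4}$.

\subsection{H\"older estimates at a convex edge}

\begin{lemma}\label{lem:wedge}
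For every $\delta\in(0,\pi/2)$ there are $\alpha_0\in(0,1)$ and $C$ with the following property.
Let $\mW\subset\R^3$ be a wedge of opening $\vartheta\in[\delta,\pi-\delta]$, let $x_0\in\overline\mW$,
and let $w\in H^1(\mW\cap B_1(x_0))$ be harmonic, with $\pa_\nu w=0$ weakly on $\pa\mW\cap B_1(x_0)$. Then
\[
\|\nabla w\|_{C^{\alpha_0}(\mW\cap B_{1/2}(x_0))}\le C\|\nabla w\|_{L^2(\mW\cap B_1(x_0))}.
\]
\end{lemma}

\begin{proof}
Normalize $\|\nabla w\|_{L^2}=1$.
Away from the edge the estimate follows by reflection, so we work in a ball of fixed small radius centered on the edge.
Write $x=(x',t)$, where $t$ is the coordinate along the edge and $x'$ lies in a sector with vertex $0$.
By difference quotients and Caccioppoli's inequality, the functions $\pa_t^lw$, $1\le l\le3$,
are $H^1$ solutions of the same problem in a smaller ball, with norms at most $C$.
By Moser's iteration they are also locally bounded by $C$.
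Thus, on each slice $t=\text{const}$, the function $w$ has Dirichlet integral at most $C$
and solves the Neumann problem for $\Delta'w=f$, where $f=-\pa_t^2w$ and $|f|\le C$.

On a slice let $\rho=|x'|$, and write $w=\bar w(\rho)+\tilde w$, where $\bar w$ is the angular mean.
The radial equation gives $|\bar w'|\le C\rho$.
Let $e(\rho)=\int_{|x'|<\rho}|\nabla'\tilde w|^2$.
On the arc $|x'|=\rho$, the $L^2$ norm of $\tilde w$ is at most $\vartheta\rho/\pi$ times
that of its tangential derivative. Therefore, for almost every $\rho$,
\[
e(\rho)=\int_{|x'|=\rho}\tilde w\,\pa_\rho\tilde w-\int_{|x'|<\rho}f\tilde w
\le\frac{\vartheta\rho}{2\pi}\,e'(\rho)+C\rho^2e(\rho)^{1/2}.
\]
Choose $\alpha_0\in(0,1)$ with $1+\alpha_0<\pi/(\pi-\delta)$.
Young's inequality gives $\rho e'\ge(2+2\alpha_0)e-C\rho^4$,
and by integration $e(\rho)\le C\rho^{2+2\alpha_0}$.
We now rescale the annular sector $\{\rho<|x'|<2\rho\}$ to unit size
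and apply the interior and flat boundary $W^{2,q}$ estimates, with $q$ large.
We obtain $\rho^{-\alpha_0}|\nabla'w|+[\nabla'w]_{\alpha_0}\le C$ on this set.
Hence $\nabla'w$ is bounded in $C^{\alpha_0}$ on each slice, up to the vertex.
The same argument applied to $\pa_tw$ shows that $\nabla\pa_tw$ is bounded.
So $\pa_tw$ is Lipschitz and $\nabla'w$ is Lipschitz in $t$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:schauder}
Let $M>0$ and $\mT=X(\Sigma\times[-2M,0])$.
Let $A\in C^{1/4}(\overline\Om_0)$ be a field of symmetric positive definite matrices.
There are $\alpha\in(0,1/4)$ and $C$ such that, if $\mathbf f\in C^\alpha(\overline\Om_0;\R^3)$ and $u\in H^1(\Om_0)$ satisfy
\begin{equation}\label{eq:weak}
\int_{\Om_0}A\nabla u\cdot\nabla\psi=\int_{\Om_0}\mathbf f\cdot\nabla\psi\qquad\text{for all }\psi\in H^1(\Om_0),
\end{equation}
then $\|\nabla u\|_{C^\alpha(\mT)}\le C\|\mathbf f\|_{C^\alpha(\overline\Om_0)}$.
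\end{lemma}

\begin{proof}
Normalize $\|\mathbf f\|_{C^\alpha}=1$, so that $\|\nabla u\|_{L^2}\le C$.
Near each point of $\mT$ there are smooth coordinates in which $\overline\Om_0$
is a relatively open piece of $\mD=\{x_1\ge0,\ x_2\ge0\}$, and \eqref{eq:weak} keeps its form.
For $x_0\in\mD$ put $\mD_r=\mD\cap B_r(x_0)$ and
$\phi(u,r)=\min_{c\in\R^3}\int_{\mD_r}|\nabla u-c|^2$.

Suppose first that $\int_{\mD_r}(A_0\nabla v-\mathbf f_0)\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(B_r(x_0))$,
where $A_0=A(x_0)$ and $\mathbf f_0$ is any constant vector. We claim that
\begin{equation}\label{eq:decay}
\phi(v,\rho)\le C(\rho/r)^{3+2\alpha_0}\phi(v,r)\qquad\text{for }0<\rho\le r,
\end{equation}
where $C$ and $\alpha_0$ depend only on the ellipticity bounds.
We may take $r=1$. Subtracting a linear function from $v$ only changes $\mathbf f_0$,
so we may also assume that $\phi(v,1)=\|\nabla v\|^2_{L^2(\mD_1)}$.
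The third component of $\mathbf f_0$ does not enter the equation.
For $i=1,2$, if the face $\mD\cap\{x_i=0\}$ misses $B_{1/2}(x_0)$,
then the $i$-th component does not enter the equation in that ball.
If the face meets that ball, we test with a bump function that has integral one on this face and vanishes on the other,
and we find that the $i$-th component is bounded by $C\|\nabla v\|_{L^2}$.
Hence in $B_{1/2}(x_0)$ we may assume that $|\mathbf f_0|\le C\|\nabla v\|_{L^2}$.
The function $v-A_0^{-1}\mathbf f_0\cdot x$ solves the homogeneous conormal problem.
The map $x\mapsto A_0^{-1/2}x$ transforms this into the Neumann problem for the Laplacian
in a wedge whose opening is bounded away from $0$ and $\pi$.
Thus \eqref{eq:decay} follows from Lemma \ref{lem:wedge}.

Fix $\alpha<\min\{\alpha_0,1/4\}$.
Let $v$ solve the problem above with $\mathbf f_0=\mathbf f(x_0)$ and $v=u$ on $\mD\cap\pa B_r(x_0)$.
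We estimate $\nabla(u-v)$ by testing both equations with $u-v$, and we deduce from \eqref{eq:decay} that
\[
\phi(u,\rho)\le C(\rho/r)^{3+2\alpha_0}\phi(u,r)+Cr^{2\alpha}\Big(r^3+\int_{\mD_r}|\nabla u|^2\Big).
\]
Suppose that $\int_{\mD_r}|\nabla u|^2\le Cr^{\beta}$ for some $\beta\le3$, locally uniformly in $x_0$.
The iteration lemma \cite[Chapter III, Lemma 2.1]{Giaquinta} gives $\phi(u,r)\le Cr^{\beta+2\alpha}$.
By Campanato's characterization of Morrey and H\"older spaces \cite[Chapter III, Section 1]{Giaquinta},
we can then replace $\beta$ by $\min\{\beta+\alpha,3\}$.
Starting from $\beta=0$ we reach $\beta=3$ in finitely many steps,
and then $\phi(u,r)\le Cr^{3+2\alpha}$. This is the required H\"older bound.
\end{proof}

\subsection{The inertial term}

For $\eta\in C^{1,1/4}(\Sigma)$ let $\chi_\eta\in H^1(\Om_\eta)$ be the weak solution of \eqref{eq:chi},
which is unique up to a constant.
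Since $\dv K=0$ and $K$ is tangent to the wall, \eqref{eq:Knu} gives
\begin{equation}\label{eq:chiweak}
\int_{\Om_\eta}\nabla\chi_\eta\cdot\nabla\psi=\int_{\Om_\eta}K\cdot\nabla\psi
=-\int_\Sigma\psi(X)\,J\,\pth\eta\qquad\text{for all }\psi\in H^1(\Om_\eta).
\end{equation}
For $\ph\in H^1(\Sigma)$ let $u_\ph\in H^1(\Om_0)$ be the solution with zero mean of
\begin{equation}\label{eq:uphi}
\int_{\Om_0}\nabla u_\ph\cdot\nabla\psi=-\int_\Sigma\psi\,J^0\pth\ph\qquad\text{for all }\psi\in H^1(\Om_0).
\end{equation}

\begin{proposition}\label{prop:b}
For $\eta\in C^{1,1/4}(\Sigma)$, the field $\nabla\chi_\eta$ is H\"older continuous
in a neighborhood of $\Sigma_\eta$ in $\overline\Om_\eta$. The formula
\[
b(\eta)(y)=\big(K\cdot\nabla\chi_\eta-\tfrac12|\nabla\chi_\eta|^2\big)\big(X(y,\eta(y))\big)
\]
defines a smooth equivariant map $b:C^{1,1/4}(\Sigma)\to C^0(\Sigma)$.
It vanishes on axisymmetric functions, and $b'(0)\ph=\pth u_\ph|_\Sigma$.
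\end{proposition}

\begin{proof}
We pull back to a fixed domain and use a Neumann series, as is customary for the Dirichlet--Neumann operator
(see, e.g., \cite[Section 5]{BJL}).
Let $\|\eta\|_{C^0}<M$, and take a smooth function $\rho$ on $\R$
with $\rho(0)=1$, $|\rho'|\le1/M$, and $\rho=0$ on $(-\infty,-3M/2]$.
Define a diffeomorphism $\Psi_\eta:\Om_0\to\Om_\eta$ by
$\Psi_\eta(X(y,s))=X(y,s+\rho(s)\eta(y))$ in $\mT$, and as the identity elsewhere.
By \eqref{eq:chiweak}, the function $u=\chi_\eta\circ\Psi_\eta$ solves \eqref{eq:weak} with
\[
A_\eta=\det D\Psi_\eta\,(D\Psi_\eta)^{-1}(D\Psi_\eta)^{-T},\qquad
\mathbf f_\eta=\det D\Psi_\eta\,(D\Psi_\eta)^{-1}(K\circ\Psi_\eta).
\]
In $\mT$ these are smooth functions of $(y,s,\eta,\nabla\eta)$,
and outside $X(\Sigma\times[-3M/2,0])$ they do not depend on $\eta$.
So they depend smoothly on $\eta$ as elements of $C^{1/4}(\overline\Om_0)$.

Fix $\bar\eta$, and let $\mN:\mathbf f\mapsto\nabla u|_\mT$ be the bounded operator given by
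Lemma \ref{lem:schauder} for $A=A_{\bar\eta}$. For $\eta$ near $\bar\eta$, the equation
\[
Y=\mN\big(\mathbf f_\eta-(A_\eta-A_{\bar\eta})Y\big),
\]
in which the product is extended by zero outside $\mT$,
has a unique solution $Y\in C^\alpha(\mT)$, and $Y$ depends smoothly on $\eta$.
By the definition of $\mN$, the field $Y$ is the restriction of the gradient of a solution of \eqref{eq:weak}
with data $A_\eta$, $\mathbf f_\eta$.
By uniqueness, $(\nabla\chi_\eta)\circ\Psi_\eta=(D\Psi_\eta)^{-T}Y$ on $\mT$.
This proves the H\"older continuity of $\nabla\chi_\eta$ and the smoothness of $b$.

Equivariance follows from uniqueness. If $\pth\eta=0$, then $\nabla\chi_\eta=0$ by \eqref{eq:chiweak}.
Finally, we differentiate the identity
$\int_{\Om_0}A_\eta\nabla u\cdot\nabla\psi=-\int_\Sigma\psi J\pth\eta$ at $\eta=0$ in the direction $\ph$.
Since $\nabla u=0$ at $\eta=0$, the derivative of $\nabla u$ is $\nabla u_\ph$, and the formula for $b'(0)$ follows.
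\end{proof}

The next identity says that the dynamic pressure exerts no torque about the axis.

\begin{lemma}\label{lem:torque}
For every $\eta\in C^{1,1/4}(\Sigma)$ one has $\int_\Sigma J\,b(\eta)\,\pth\eta=0$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_\eta$. Let $\zeta_\e$ be the Lipschitz function on $\Om_\eta$ that equals
$\min\{1,((\eta(y)-s)/\e-1)_+\}$ at $X(y,s)$, and equals $1$ outside the image of $X$.
Since the wall is invariant, for small $\theta$ the function $\chi\circ R_\theta-\chi$
solves the homogeneous Neumann problem in a neighborhood of the support of $\zeta_\e$.
By Caccioppoli's inequality, $\pth\chi$ is of class $H^1$ there.
So we may take $\psi=\zeta_\e\pth\chi$ in \eqref{eq:chiweak}, and the right-hand side vanishes.
Using $\nabla\chi\cdot\nabla\pth\chi=\frac12\pth|\nabla\chi|^2$ and integrating by parts in $\theta$, we get
\[
\int_{\Om_\eta}\big(\pth\chi\,\nabla\chi-\tfrac12|\nabla\chi|^2K\big)\cdot\nabla\zeta_\e=0 .
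\]
The field in parentheses is continuous up to $\Sigma_\eta$.
Letting $\e\to0$, we find that its flux through $\Sigma_\eta$ is zero.
Since $\pa_\nu\chi=K\cdot\nu$, its normal component is $b(\eta)\,K\cdot\nu$, and we conclude by \eqref{eq:Knu}.
\end{proof}

\section{The equations on the rest surface}\label{sec:eq}

\subsection{Reduction to a problem with two parameters}

Let
\[
\mX=W^{2,4}(\Sigma)\times\R,\qquad \mY=L^4(\Sigma)\times W^{3/4,4}(\pa\Sigma)\times\R ,
\]
with invariant norms. For $v=(\eta,\lm)\in\mX$ and $p=(\Lm,\mu)\in\R^2$ we define $\mF(v,p)\in\mY$ by
\begin{equation}\label{eq:F}
\begin{aligned}
\mF_1&=-\sigma\dv F_\xi+\sigma F_s+J\big(gX_3-\lm_0-\lm-\Lm\,b(\eta)\big)-\mu\,\pth\eta,\\
\mF_2&=\sigma\,(F_\xi\cdot\n-j\cos\gamma),\\
\mF_3&=|\Om_\eta|-|\Om_0| .
\end{aligned}
\end{equation}
Composition with a smooth function is a smooth operation on $W^{1,4}(\Sigma)$.
Hence, by Proposition \ref{prop:b}, $\mF$ is smooth. It is equivariant, and $\mF(0,p)=0$ for all $p$.
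The parameter $\Lm$ stands for $\om^2$, while $\mu$ is artificial.

\begin{proposition}\label{prop:reduction}
Let $\mF(v,p)=0$ and $\pth\eta\ne0$. Then $\mu=0$. If in addition $\Lm=\om^2$ with $\om>0$, then
\begin{equation}\label{eq:solution}
\Om_t=R_{\om t}\Om_\eta,\qquad \Phi(t,x)=\om\chi_\eta(R_{-\om t}x)-(\lm_0+\lm)t
\end{equation}
is a swirling wave of volume $|\Om_0|$.
Its velocity and mean curvature are H\"older continuous on the free surface, up to the contact line.
Away from the contact line the free surface is smooth.
\end{proposition}

\begin{proof}
Consider $\int_\Sigma\mF_1\,\pth\eta+\int_{\pa\Sigma}\mF_2\,\pth\eta$.
The terms without $\Lm$ and $\mu$ add up to the derivative of the invariant functional
$E(\eta)-(\lm_0+\lm)|\Om_\eta|$ in the direction $\pth\eta$, which is zero.
The term with $\Lm$ vanishes by Lemma \ref{lem:torque}.
Hence $\mu\int_\Sigma(\pth\eta)^2=0$.

Equations \eqref{eq:lap}--\eqref{eq:kin} follow from \eqref{eq:chi}, because $V_t=\om K\cdot\nu$.
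On the free surface, $\pa_t\Phi+\frac12|\nabla\Phi|^2=-\om^2b(\eta)-\lm_0-\lm$.
So, by Lemma \ref{lem:geom}, the equations $\mF_1=0$ and $\mF_2=0$ are \eqref{eq:dyn} and \eqref{eq:young}.
The H\"older continuity follows from Proposition \ref{prop:b}.
Away from the contact line we use Schauder estimates:
if $H(\eta)$ is $C^{l,\alpha}$, then $\eta$ and $\chi_\eta$ are $C^{l+2,\alpha}$,
and so $H(\eta)$ is $C^{l+1,\alpha}$.
\end{proof}

\subsection{Compactness}

The map $\mF$ is quasilinear, with a nonlinear boundary condition.
We show that it becomes a compact field after a change of unknown.

\begin{lemma}\label{lem:Lp}
Let $A$ be a continuous field of symmetric positive definite endomorphisms of $T\Sigma$.
For every $\ph\in W^{2,4}(\Sigma)$ and every tangent vector field $Y$ of class $W^{1,4}$,
\[
\|\ph\|_{W^{2,4}}\le C\big(\|\dv Y\|_{L^4}+\|Y\cdot\n\|_{W^{3/4,4}(\pa\Sigma)}
+\|\nabla Y-A\nabla^2\ph\|_{L^4}+\|Y\|_{L^4}+\|\ph\|_{W^{1,4}}\big),
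\]
where $C$ depends only on $\Sigma$, on the ellipticity bounds of $A$, and on its modulus of continuity.
\end{lemma}

\begin{proof}
Let $\zeta$ be a cut-off function supported in a small coordinate disc or half-disc.
Freezing $A$ and the metric at the center, we write $\zeta Y=A_0D(\zeta\ph)+Y_1$,
where $A_0$ is a constant positive definite matrix, $D$ is the coordinate gradient, and
\[
\|Y_1\|_{W^{1,4}}\le\e\|\zeta\ph\|_{W^{2,4}}
+C_\zeta\big(\|\nabla Y-A\nabla^2\ph\|_{L^4}+\|Y\|_{L^4}+\|\ph\|_{W^{1,4}}\big).
\]
Here $\e$ tends to zero with the radius.
We apply to $\zeta\ph$ the $W^{2,4}$ estimate for the conormal problem with constant coefficients \cite{ADN},
whose constant depends only on the ellipticity bounds.
For a small enough radius the term with $\e$ can be absorbed, and we sum over a partition of unity.
\end{proof}

\begin{lemma}\label{lem:field}
The operator $\mL=\pa_v\mF(0,0):\mX\to\mY$ is an isomorphism.
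For every $M>0$ there is an equivariant diffeomorphism $\mB$ of $\{v\in\mX:\|\eta\|_{C^1}<M\}$
onto an open subset of $\mX$, with $\mB(0)=0$ and $\mB'(0)=I$, such that
\begin{equation}\label{eq:G}
G(w,p)=\mL^{-1}\mF(\mB^{-1}(w),p)
\end{equation}
differs from $w$ by a compact map on every set where $\mB^{-1}(w)$ is bounded.
In particular, the zero set of $\mF$ is locally compact.
\end{lemma}

\begin{proof}
There are $c,C>0$ such that, for $|s|,|s'|,|\xi|,|\xi'|\le M$,
\begin{equation}\label{eq:mono}
\big(F_\xi(y,s,\xi)-F_\xi(y,s',\xi')\big)\cdot(\xi-\xi')\ge c|\xi-\xi'|^2-C|s-s'|^2 .
\end{equation}
With this $C$, define
$\mA(\eta,\lm)=\big(-\sigma\dv F_\xi+\sigma(C+1)\eta,\ \sigma F_\xi\cdot\n,\ \lm\big)$.
Testing with the difference of two functions, we see that $\mA$ is injective on $\{\|\eta\|_{C^1}<M\}$.
Up to the factor $\sigma$ and the last component, its derivative is
\[
\ph\mapsto\big(-\dv Y+(C+1)\ph,\ Y\cdot\n\big),\qquad Y=F_{\xi\xi}\nabla\ph+F_{\xi s}\ph .
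\]
By \eqref{eq:mono} the associated form is coercive, so the image of $\ph$ controls $\|\ph\|_{H^1}$.
Since the coefficients are in $W^{1,4}$, the norm $\|\nabla Y-F_{\xi\xi}\nabla^2\ph\|_{L^4}$
is bounded by a multiple of $\|\ph\|_{C^1}$,
and $\|\ph\|_{C^1}\le\e\|\ph\|_{W^{2,4}}+C_\e\|\ph\|_{H^1}$.
By Lemma \ref{lem:Lp}, the image of $\ph$ also controls $\|\ph\|_{W^{2,4}}$.
The same holds uniformly for $\tau Y+(1-\tau)\nabla\ph$, $0\le\tau\le1$, in place of $Y$.
By the method of continuity the derivative of $\mA$ is invertible.
Thus $\mA$ is a diffeomorphism onto an open set.

The map $\mF-\mA$ is continuous from $C^{1,1/4}(\Sigma)\times\R\times\R^2$ to $\mY$, by Proposition \ref{prop:b}.
Hence it is compact on $\mX\times\R^2$, and so is its derivative $\mL-\mA'(0)$.
Therefore $\mL$ is Fredholm of index zero.
The equation $\mL(\ph,\lm)=(f_1,f_2,f_3)$ means that
\begin{equation}\label{eq:L}
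Q(\ph,\psi)-\lm\int_\Sigma J^0\psi=\int_\Sigma f_1\psi+\int_{\pa\Sigma}f_2\psi
\quad\text{for all }\psi\in H^1(\Sigma),\qquad \int_\Sigma J^0\ph=f_3 .
\end{equation}
So $\mL$ is injective by \eqref{eq:stable}, and it is an isomorphism.
Put $\mB(v)=\mA'(0)^{-1}(\mA(v)-\mA(0))$. For $w=\mB(v)$ we have
\[
\mL\,(G(w,p)-w)=\mF(v,p)-\mA(v)+\mA(0)+(\mA'(0)-\mL)w,
\]
which proves the assertion on $G$.
\end{proof}

\begin{proposition}\label{prop:compact}
Every sequence of solutions of $\mF(\eta,\lm,\Lm,0)=0$ along which
$|\Lm|+\|\eta\|_{C^1}+\|H(\eta)\|_{L^\infty}$ is bounded has a subsequence converging in $\mX\times\R$.
\end{proposition}

\begin{proof}
We use the following case of the local estimate of Lieberman \cite[Theorem 2]{Lieberman}.
Let $\eta$ be a bounded weak solution of $\dv\mathbf a(y,\eta,\nabla\eta)=f_1$
in a smooth domain, with $\mathbf a\cdot\n=f_2$ on the boundary.
Suppose that $\mathbf a_\xi$ is bounded and uniformly positive definite,
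that $|\mathbf a|+|\mathbf a_y|+|\mathbf a_s|\le C(1+|\xi|)$, that $f_1$ is bounded, and that $f_2$ is Lipschitz.
Then $\|\eta\|_{C^{1,\beta}}\le C'$, where $\beta>0$ and $C'$ depend only on these data and on $\sup|\eta|$.

Denote the sequence by $(\eta_n,\lm_n,\Lm_n)$, and let $Y_n$ and $A_n$ be $F_\xi$ and $F_{\xi\xi}$ evaluated along $\eta_n$.
By \eqref{eq:H}, $\dv Y_n$ is bounded in $L^\infty$ and $Y_n\cdot\n=j\cos\gamma$ is bounded in $C^1$.
The gradients $\nabla\eta_n$ stay in a fixed ball.
We add to $F$ a smooth convex function of $|\xi|$ that vanishes on this ball and is quadratic at infinity.
This does not alter $Y_n$, and the estimate above gives a uniform $C^{1,\beta}$ bound.
Thus the $A_n$ are equicontinuous.
Since $\nabla Y_n-A_n\nabla^2\eta_n$ is a continuous function of $(y,\eta_n,\nabla\eta_n)$,
Lemma \ref{lem:Lp} shows that $\eta_n$ is bounded in $W^{2,4}$.

Along a subsequence, $\Lm_n$ converges and $\eta_n$ converges in $C^{1,1/4}$, so $b(\eta_n)$ converges uniformly.
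The equation $\mF_1=0$ shows that $\lm_n$ is bounded, and we may assume that it converges.
Then $\dv Y_n$ converges uniformly and $Y_n\cdot\n$ converges in $C^1$. Moreover, as $n,l\to\infty$,
\[
\nabla(Y_n-Y_l)-A_n\nabla^2(\eta_n-\eta_l)=(A_n-A_l)\nabla^2\eta_l+o(1)\to0\quad\text{in }L^4 .
\]
By Lemma \ref{lem:Lp} again, $\eta_n$ is a Cauchy sequence in $W^{2,4}$.
\end{proof}

\section{Swirling waves}

\subsection{The linearized operator at the rest state}

Split $\mX=\mX_0\oplus\mX_\perp$. Here $\mX_0$ is the space of pairs $(\ph,\lm)$ with $\ph$ axisymmetric,
and $\mX_\perp$ is the space of pairs $(\ph,0)$ where $\ph$ has zero mean in $\theta$; we identify $(\ph,0)$ with $\ph$.
Let $H^1_\perp$ be the space of functions in $H^1(\Sigma)$ with zero mean in $\theta$, and put
\[
P(\ph,\psi)=\int_{\Om_0}\nabla u_\ph\cdot\nabla u_\psi .
\]
By \eqref{eq:F} and \eqref{eq:G},
\begin{equation}\label{eq:Lp}
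L(p):=\pa_wG(0,p)=\mL^{-1}\pa_v\mF(0,p)=I-\Lm S-\mu T,
\end{equation}
where $S(\ph,\lm)=\mL^{-1}(J^0\pth u_\ph,0,0)$ and $T(\ph,\lm)=\mL^{-1}(\pth\ph,0,0)$.
These two operators are compact and equivariant. They vanish on $\mX_0$ and preserve $\mX_\perp$.
By \eqref{eq:L} and \eqref{eq:uphi},
\begin{equation}\label{eq:ST}
Q(S\ph,\psi)=P(\ph,\psi),\qquad Q(T\ph,\psi)=\int_\Sigma\psi\,\pth\ph
\qquad\text{for }\ph\in\mX_\perp,\ \psi\in H^1_\perp .
\end{equation}

\begin{lemma}\label{lem:spectrum}
The eigenvalues of the problem
\begin{equation}\label{eq:eigen}
Q(\ph,\psi)=\Lm P(\ph,\psi)\quad\text{for all }\psi\in H^1_\perp,\qquad \ph\in H^1_\perp,
\end{equation}
form a sequence $0<\Lm_1<\Lm_2<\cdots$ tending to infinity.
The eigenspaces $Z_i$ are finite-dimensional, invariant, and mutually $Q$-orthogonal.
One has $\ker(I-\Lm_iS)=Z_i$, and $I-\Lm S$ is invertible for all other real $\Lm$.
\end{lemma}

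\begin{proof}
By \eqref{eq:stable} and G\aa rding's inequality, $Q$ is an equivalent scalar product on $H^1_\perp$.
The form $P$ is positive definite on $H^1_\perp$,
and it is compact because the trace operator $H^1(\Om_0)\to L^2(\Sigma)$ is compact.
The spectral theorem gives the first two assertions.
Let $\ph\in Z_i$. Since $Z_i$ is finite-dimensional and invariant, $\pth\ph\in Z_i$.
So $\pth u_\ph=u_{\pth\ph}$ belongs to $H^1(\Om_0)$, and its trace belongs to $L^4(\Sigma)$.
By \eqref{eq:L}, the element $\ph'=\Lm_i\mL^{-1}(J^0\pth u_\ph,0,0)$ of $\mX_\perp$
satisfies $Q(\ph'-\ph,\psi)=0$ for all $\psi\in H^1_\perp$.
Thus $\ph=\ph'\in\mX_\perp$.
The rest follows from \eqref{eq:ST} and the Fredholm alternative.
\end{proof}

We call $\om_i=\sqrt{\Lm_i}$ the \emph{linear speeds}, and we put $p_i=(\Lm_i,0)$.
Problem \eqref{eq:eigen} is the linear sloshing problem:
an eigenfunction with angular wave number $m$ is a sloshing mode of frequency $m\om_i$.

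We decompose each $Z_i$ into $Q$-orthogonal invariant planes $Z_{il}$, $1\le l\le d_i$.
We identify $Z_{il}$ with $\C$ in such a way that the circle acts by $e^{\ii m_{il}\theta}$, with $m_{il}\ge1$.
Let $\Pi_{il}$ be the $Q$-orthogonal projection of $\mX_\perp$ onto $Z_{il}$, extended by zero on $\mX_0$.
Let $z_{il}(w)\in\C$ be the coordinate of $\Pi_{il}w$, and let $\Pi_i=\sum_l\Pi_{il}$.
These projections commute with $S$ and with the rotations.
The next lemma separates the modes that have the same speed.

\begin{lemma}\label{lem:split}
The operator $L(p)$ is invertible unless $p$ is one of the points $p_i$.
Fix $i$ and a small $r>0$. There is a continuous family $\tilde L(p)$, $|p-p_i|\le r$,
of equivariant linear compact fields with the following properties.
\begin{itemize}
\item[(i)] $\tilde L(p)=I$ on $\mX_0$, and $\tilde L(p)=L(p)$ for $|p-p_i|=r$.
\item[(ii)] $\tilde L(p)$ is invertible except at $d_i$ distinct points $p_{il}=(\Lm_{il},0)$, and $|p_{il}-p_i|<r/2$.
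\item[(iii)] Near $p_{il}$, the family $\tilde L(p)$ is affine in $p$, restricts to an isomorphism of $\ker\Pi_{il}$,
and acts on $Z_{il}$ as multiplication by $-(\Lm-\Lm_{il})/\Lm_i-\ii m_{il}\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta:\R^2\to[0,1]$ be continuous, with $\zeta=1$ for $|p-p_i|\le r/2$ and $\zeta=0$ for $|p-p_i|\ge r$. Put
\[
L_1(p)=I-\Lm S-\mu\big((1-\zeta)T+\zeta\,\pth\Pi_i\big).
\]
Suppose that $\mu\ne0$ and $L_1(p)\ph=0$. Then $\ph\in\mX_\perp$.
Since $Q$ and $P$ are symmetric and invariant, $Q(\ph,\pth\ph)=P(\ph,\pth\ph)=0$.
Taking the $Q$-product of the equation with $\pth\ph$ and using \eqref{eq:ST}, we get
\[
(1-\zeta)\int_\Sigma(\pth\ph)^2+\zeta\,Q(\pth\Pi_i\ph,\pth\Pi_i\ph)=0 .
\]
If $\zeta<1$, then $\ph=0$.
If $\zeta=1$, then $\Pi_i\ph=0$ and $(I-\Lm S)\ph=0$ with $\Lm$ close to $\Lm_i$, so again $\ph=0$.
The same computation with $\zeta\equiv0$, together with Lemma \ref{lem:spectrum}, proves the first assertion.

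We have shown that $L_1(p)$ is invertible for $0<|p-p_i|\le r$.
For $|p-p_i|\le r/2$ it restricts to an isomorphism of $\ker\Pi_i$,
and it acts on $Z_{il}$ as multiplication by $1-\Lm/\Lm_i-\ii m_{il}\mu$.
Now take $\tilde L=L_1+\e\zeta\sum_l l\,\Pi_{il}$.
For small $\e>0$ this is still invertible on the annulus $r/2\le|p-p_i|\le r$,
and (i)--(iii) hold with $\Lm_{il}=(1+\e l)\Lm_i$.
\end{proof}

\subsection{Rotation invariance and global bifurcation}

Let
\[
\mS=\big\{(v,p):\mF(v,p)=0,\ \pth\eta\ne0,\ \Lm>0\big\}\cup\big\{(0,p_i):i\ge1\big\}.
\]
By Proposition \ref{prop:reduction}, $p=(\om^2,0)$ on $\mS$,
and all points of $\mS$ other than the $(0,p_i)$ are swirling waves.
Let $\hat\mS$ be the larger set formed by all zeros of $\mF$ with $v\ne0$ and by the points $(0,p_i)$.
By Lemma \ref{lem:split} and the implicit function theorem, $\hat\mS$ is closed.
On $\mX_0$ the map $\mF$ does not depend on $p$, and $0$ is an isolated zero of this restriction.
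It follows that $\mS$ is relatively open in $\hat\mS$.
By Lemma \ref{lem:field}, $\mS$ is locally compact.

\begin{proposition}\label{prop:degree}
No compact, relatively open subset of $\mS$ contains a point $(0,p_i)$.
\end{proposition}

\begin{proof}
Suppose that $\mK$ is such a set. It is invariant, since the orbits are connected.
Take $M$ larger than $\|\eta\|_{C^1}$ on $\mK$, and use the unknown $w$ of Lemma \ref{lem:field}.
Let $U$ be a $\delta$-neighborhood of $\mK$ in $\mX\times\R^2$.
For small $\delta$, the map $G-w$ is defined and compact on $\overline U$, and $\overline U\cap\hat\mS=\mK$.
In this proof $i$ runs over the finite, nonempty set of indices with $(0,p_i)\in\mK$.

\emph{Step 1: modification near the bifurcation points.}
Choose $r$ so small that the sets $\{\|w\|\le r,\ |p-p_i|\le2r\}$ are disjoint and contained in $U$,
and that $\|G(w,p)-w\|\le\|w\|/2$ for all $w\in\mX_0$ with $\|w\|\le r$.
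Call $U_0$ the union of these sets.
Let $\tilde L$ be given by Lemma \ref{lem:split} in the discs $|p-p_i|\le r$, and let $\tilde L=L$ elsewhere.
Let $\zeta(w,p)\in[0,1]$ be continuous, invariant, supported in $U_0$,
and equal to $1$ on the sets $\{\|w\|\le r/2,\ |p-p_i|\le r\}$. Define
\[
\tilde G(w,p)=(1-\zeta)\,G(w,p)+\zeta\,\tilde L(p)w .
\]
Then $\tilde G$ is equivariant, $\tilde G-w$ is compact,
and $\tilde G(w,p)=\tilde L(p)w+o(\|w\|)$ as $w\to0$, locally uniformly in $p$. Hence the set
\[
\mZ=\big\{(w,p)\in\overline U:\tilde G(w,p)=0,\ w\ne0\big\}\cup\big\{(0,p_{il})\big\}_{i,l}
\]
is closed, and therefore compact. It is contained in $\mK\cup U_0\subset U$.
It has no point with $w\in\mX_0\setminus\{0\}$.
Indeed, $\mK$ has none, and at such points of $U_0$ we have $\|\tilde G-w\|\le\|w\|/2$.
Near $(0,p_{il})$ we have $\tilde G=\tilde L(p)w$, so there $\mZ$ coincides with the plane $Z_{il}\times\{p_{il}\}$.

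\emph{Step 2: a map of degree zero.}
Let $N$ be a common multiple of the numbers $m_{il}$, and put
\[
\ell(w)=\sum_{i,l}z_{il}(w)^{N/m_{il}},\qquad
\Gamma_c(w,p)=\big(\tilde G(w,p),\ \ell(w)-c\big),\quad c\ge0 .
\]
A rotation by $\theta$ multiplies $\ell$ by $e^{\ii N\theta}$.
Identifying $\C$ with $\R^2$, we regard $\Gamma_c$ as a compact field on $\overline U$.
For $c>0$ its zeros have $w\ne0$, so they lie in $\mZ\subset U$, and for large $c$ there are none.
Hence its Leray--Schauder degree satisfies
\begin{equation}\label{eq:degzero}
\deg(\Gamma_c,U,0)=0\qquad\text{for all }c>0 .
\end{equation}
We compute this degree again for small $c$.
On $Z_{il}$ we have $\ell=z_{il}^{N/m_{il}}$.
So $\mZ\cap\{\ell=0\}$ consists of the isolated points $(0,p_{il})$
and of a compact invariant set $\mZ'$, disjoint from $\mX_0\times\R^2$.
As $c\to0$, the zeros of $\Gamma_c$ approach $\mZ\cap\{\ell=0\}$.

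\emph{Step 3: the set $\mZ'$ does not contribute.}
By compactness there are an integer $m_*$ and a small invariant open neighborhood $U'$ of $\mZ'$ such that,
at each point of $\overline{U'}$, one of the angular Fourier coefficients of $w$ of order $1,\dots,m_*$ is nonzero.
The map $\Gamma_0$ has no zero on $\pa U'$, so $\deg(\Gamma_c,U',0)=\deg(\Gamma_0,U',0)$ for small $c$.

Let $q>m_*$ be an odd prime. The subgroup $\Z_q$ of the circle acts freely on $\overline{U'}$.
Approximate $\tilde G-w$ uniformly by a map with finite-dimensional range, and average the approximation over $\Z_q$.
This shows that $\deg(\Gamma_0,U',0)$ is the Brouwer degree of a $\Z_q$-equivariant map
from $U'\cap(\mX_1\times\R^2)$ to $\mX_1\times\C$, where $\mX_1$ is a finite-dimensional $\Z_q$-invariant subspace.
Since the action on the domain is free, this map is a section of a vector bundle over the quotient manifold,
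and we can perturb it equivariantly so that its zeros are nondegenerate.
The zeros then come in orbits of $q$ points.
All points of an orbit have the same index, because a linear map of odd order preserves orientation.
Thus $q$ divides $\deg(\Gamma_0,U',0)$. Since $q$ is arbitrarily large, this degree is zero.

\emph{Step 4: each mode contributes positively.}
Fix $i,l$ and write $m=m_{il}$.
For small $c>0$, the zeros of $\Gamma_c$ near $(0,p_{il})$ are the $N/m$ points $(z,p_{il})$
with $z\in Z_{il}$ and $z^{N/m}=c$.
By Lemma \ref{lem:split}, the derivative of $\Gamma_c$ at such a point is block triangular
with respect to the splitting $\ker\Pi_{il}\oplus(Z_{il}\times\R^2)$.

The first diagonal block is the restriction of $\tilde L(p_{il})$.
It is invertible, equivariant, and equal to the identity on $\mX_0$.
Its generalized eigenspaces with negative eigenvalues are thus finite-dimensional representations of the circle
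without nonzero fixed vectors. They have even dimension, so this block has index $+1$.
The second diagonal block is
\[
(\dot z,\dot\Lm,\dot\mu)\mapsto\Big(-z\big(\dot\Lm/\Lm_i+\ii m\dot\mu\big),\ \tfrac Nm\,z^{N/m-1}\dot z\Big).
\]
Its real determinant is $|z|^2\,(m/\Lm_i)\,|\tfrac Nmz^{N/m-1}|^2>0$. So each of these zeros has index $+1$.

By Steps 3 and 4, $\deg(\Gamma_c,U,0)=\sum_{i,l}N/m_{il}>0$ for small $c>0$. This contradicts \eqref{eq:degzero}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma>0$, $g\ge0$, $\gamma\in(0,\pi)$ and $k\ge1$.
Let $\Om_0$ be an axisymmetric rest state as in Section 2, satisfying \eqref{eq:stable},
and let $\om_i$ be any of its linear speeds.
Let $\mC_i$ be the connected component of $\mS$ that contains $(0,p_i)$.
Then at least one of the following holds:
\begin{itemize}
\item[(a)] the quantity $\om+\|\eta\|_{C^1}+\|H(\eta)\|_{L^\infty}$ is unbounded on $\mC_i$;
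\item[(b)] the closure of $\mC_i$ contains a point for which $\Om_\eta$ is a rest state of volume $|\Om_0|$
different from $\Om_0$.
\end{itemize}
In particular, system \eqref{eq:lap}--\eqref{eq:young} has swirling waves \eqref{eq:solution}
of volume $|\Om_0|$ with $\|\eta\|_{W^{2,4}}$ and $|\om-\om_i|$ arbitrarily small.
\end{theorem}

\begin{proof}
Suppose that (a) and (b) both fail.
By Proposition \ref{prop:compact}, the closure of $\mC_i$ is compact.
Take a point of this closure; it belongs to $\hat\mS$, and it has $\Lm\ge0$ and $\mu=0$.
If $\eta=0$, then $\lm=0$ by the equation, so the point is one of the $(0,p_n)$.
If $\eta\ne0$, then $\Lm>0$ and $\pth\eta\ne0$,
for otherwise $\Lm\,b(\eta)=0$ and $\Om_\eta$ would be a rest state.
In both cases the point belongs to $\mS$. Hence $\mC_i$ is compact.
A compact component of a locally compact metric space is contained in a compact open subset
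(the \v Sura-Bura theorem), and this contradicts Proposition \ref{prop:degree}.

The last assertion follows because $\mC_i$ is connected and is not a single point.
\end{proof}

In the absence of resonances we can describe the waves near the rest state.

\begin{proposition}\label{prop:curve}
Assume that $\dim Z_i=2$, and let $\ph\in Z_i\setminus\{0\}$.
Near $(0,p_i)$, the set $\mS$ consists of the rotations of a smooth curve of solutions
\[
\eta=\e\ph+O(\e^2)\ \text{ in }W^{2,4}(\Sigma),\qquad \om=\om_i+O(\e^2).
\]
\end{proposition}

\begin{proof}
We follow the argument of Crandall and Rabinowitz \cite{CR}.
For $v'\in\ker\Pi_i$, the map $\e^{-1}\mL^{-1}\mF(\e(\ph+v'),p)$ extends smoothly to $\e=0$,
where it equals $L(p)(\ph+v')$. Its derivative in $(v',p)$ at $\e=0$, $v'=0$, $p=p_i$ is
\[
(\dot v',\dot\Lm,\dot\mu)\mapsto(I-\Lm_iS)\dot v'-\dot\Lm\,\ph/\Lm_i-\dot\mu\,T\ph .
\]
The first term is an isomorphism of $\ker\Pi_i$.
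The vectors $\ph$ and $\Pi_iT\ph$ span $Z_i$, since $Q(\ph,\pth\ph)=0$ and $Q(T\ph,\pth\ph)>0$.
So the implicit function theorem gives a unique smooth curve $(v'(\e),p(\e))$,
and $\mu(\e)=0$ by Proposition \ref{prop:reduction}.
Conversely, projecting the equation on $\ker\Pi_i$ shows that
$\|v-\Pi_iv\|=o(\|v\|)$ for solutions tending to $(0,p_i)$.
After a rotation, these solutions therefore lie on the curve.
Finally, the rotation by $\pi/m_{i1}$ sends $\ph$ to $-\ph$, so $p(-\e)=p(\e)$ by uniqueness.
\end{proof}

\subsection{Cylinders and sessile drops}

Let $\mV=D\times(0,\infty)$, where $D\subset\R^2$ is a disc or an annulus centered at the origin, and let $g>0$.
For every $\gamma\in(0,\pi)$ the capillary equation in $D$ has a solution that is smooth on $\overline D$
\cite{Gerhardt}. It is unique up to vertical translations, and hence radial.
Thus, as soon as there is enough liquid to cover the bottom,
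there is a rest state $\Om_0=\{0<x_3<h_0(x_1,x_2)\}$ with $h_0$ smooth, radial and positive on $\overline D$.

\begin{theorem}\label{thm:cyl}
Let $g,\sigma>0$ and $\gamma\in(0,\pi)$, and let $\mV$ and $\Om_0$ be as above.
For every $k\ge1$ and every linear speed $\om_i$, a continuum of $k$-fold symmetric swirling waves
of volume $|\Om_0|$, whose free surfaces are graphs of positive functions $h\in W^{2,4}(D)$,
bifurcates from $(h_0,\om_i)$. The quantity \eqref{eq:blowup} is unbounded on this continuum.
\end{theorem}

\begin{proof}
The map $X(y,s)=(y_1,y_2,e^sy_3)$ satisfies \eqref{eq:X}, and $\Sigma_\eta$ is the graph of $h=h_0e^\eta$.
The volume is linear in $h$, and up to a constant the energy is
\[
\int_D\Big(\sigma\sqrt{1+|\nabla h|^2}+\frac g2h^2\Big)-\sigma\cos\gamma\int_{\pa D}h .
\]
The second derivative of this functional is positive definite at every $h$.
This gives \eqref{eq:stable}.
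It also shows that $h_0$ is the only critical point with volume $|\Om_0|$,
which excludes alternative (b) of Theorem \ref{thm:main}. So (a) holds.
If \eqref{eq:blowup} were bounded on $\mC_i$, then $h$ would be bounded from above by the volume constraint,
and $\eta=\log(h/h_0)$ would be bounded in $C^1$, contrary to (a).
\end{proof}

\begin{remark}
If $D$ is a disc and $\gamma=\pi/2$, the linear speeds are given by \eqref{eq:speeds}.
Different pairs $(m,\kappa)$ give different analytic functions of the depth $h_0$.
Hence, for all depths outside a countable set, Proposition \ref{prop:curve} applies to every mode,
and each function $\mathrm J_m(\kappa r)\cos m\theta$ is the first order term of a smooth branch of exact waves.
\end{remark}

A drop on a plane is not strictly stable for $k=1$, because it can be translated.
The symmetry removes this degeneracy.

\begin{corollary}\label{cor:drop}
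Let $\mV=\{x_3>0\}$, $g=0$, $\gamma\in(0,\pi)$ and $k\ge2$,
and let $\Om_0$ be an axisymmetric spherical cap with contact angle $\gamma$.
Then the conclusions of Theorem \ref{thm:main} hold at every linear speed.
\end{corollary}

\begin{proof}
We have to check \eqref{eq:stable}.
We may assume that $\sigma=1$ and that $\Sigma$ is the cap of polar angle $\vartheta\le\gamma$ on a unit sphere.
In terms of the normal displacement $f=J^0\ph$, the second variation is \cite{RosSouam}
\[
\int_\Sigma\big(|\nabla f|^2-2f^2\big)-\cot\gamma\int_{\pa\Sigma}f^2 .
\]
For $f=u(\vartheta)\sin\vartheta\cos(m\theta-\theta_0)$ with $m\ge2$, it equals
$\pi\int_0^\gamma\big(u'^2\sin^3\vartheta+(m^2-1)u^2\sin\vartheta\big)\,d\vartheta$, which is positive.
On axisymmetric $f$ with zero mean it is nonnegative,
because the cap minimizes $E$ at fixed volume \cite[Chapter 19]{Maggi}.
If it vanishes at such an $f$, then $\Delta_\Sigma f+2f$ is constant and $\pa_\n f=f\cot\gamma$.
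Hence $f$ is a multiple of the positive function $1-\cos\gamma\cos\vartheta$, and so $f=0$.
\end{proof}

\begin{remark}
We do not know which term of \eqref{eq:blowup} becomes large,
and we do not claim that the continua issuing from different speeds are disjoint.
The assumption $\sigma>0$ is essential to the proof.
For $\sigma=0$ the speeds \eqref{eq:speeds} accumulate, and one faces a small divisor problem that is not addressed here.
\end{remark}

\end{document}
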